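\documentclass[twocolumn,pra,amsmath,amssymb,aps]{revtex4-1}
\begin{document}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\bv}[1]{\mathbf{#1}}

\title{Single-shot Heisenberg limit for a double-well atom interferometer with tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how precisely a single run of a double-well interferometer can measure an unknown detuning when the $N$ atoms tunnel during the phase imprint. The input state and the readout are chosen in advance and must work on a window of detunings which does not shrink with $N$. We show that estimation from the mean population imbalance is then restricted to shot-noise scaling. In contrast, a strongly squeezed state and a nonlinear spin observable give an error of order $1/N$, also with mean-field interactions of any strength. For an ideal gas we identify exactly the windows on which this is possible, and we find the optimal asymptotic constant. It is attained by one universal state of atoms with two internal levels, so feedback brings no gain at leading order. A single run with single-component atoms cannot attain it on any fixed window.
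\end{abstract}

\maketitle

\section{Introduction}

An interferometer converts an unknown parameter $\theta$ into a change of the state of $N$ particles, and its quality is measured by the error $\Delta\theta$ of the resulting estimate. With uncorrelated particles and $m$ repetitions, the error decreases as $1/\sqrt{mN}$, which is the shot-noise scaling. Entanglement can improve on this \cite{pezze}, within the Cram\'er-Rao bound
\begin{equation}\label{crlb}
\Delta\theta\geqslant\frac{1}{\sqrt{mF_Q}},
\end{equation}
where $F_Q$ is the quantum Fisher information \cite{bc}. This bound is local. Reaching it generally takes many repetitions, and the best input state may depend on the very parameter one wants to measure.

The second difficulty is acute in a double well where tunneling accompanies the phase imprint \cite{rabi}. Gietka and Chwede\'nczuk \cite{gc} calculated $F_Q$ for this device and showed that, at suitable working points, squeezed states and the population imbalance beat the shot-noise limit. They neglected interactions. They also pointed out that the proper squeezing direction is set by the unknown detuning, so that finding it would call for an adaptive procedure. The largest $F_Q$ in the presence of interactions was studied by Javanainen and Chen \cite{jc}. General Hamiltonian parameters were treated in Ref.~\cite{pb}, and feedback control in Ref.~\cite{yf}. All these results concern the local bound~(\ref{crlb}).

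For the Mach-Zehnder interferometer (MZI), the single-shot problem is understood. A sine state and a phase measurement give $\Delta\theta\simeq\pi/N$ \cite{buzek,bw}, and G\'orecki \emph{et al.} proved that no adaptive strategy does better \cite{pi} (see also \cite{hayashi,gd}). With squeezed states and atom counting, Huang and Moore found $N^{-2/3}$ in one shot and nearly $1/N$ with feedback \cite{hm}. These constructions rely on a generator with fixed eigenvectors, which tunneling does not provide.

When the generator changes with $\theta$, one can estimate the whole rotation instead. The optimal covariant scheme \cite{chiribella,bagan,hayashi2} gives $2\pi/(\sqrt3N)$ per component of the rotation vector, and this is the best nonadaptive single-shot benchmark we know of. It uses many values of the total spin together with their multiplicities, which are unavailable to bosons in two modes. Recent work addresses rotations about an unknown axis \cite{song,butterfly}, Hamiltonian learning from several nonadaptive experiments \cite{static}, and the numerical optimization of Bayesian strategies with a few channel uses \cite{andre}. To our knowledge, neither the single-shot scaling of the tunneling interferometer nor its optimal constant has been established.

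Here we address both questions. Section~\ref{model} defines the model and the \emph{regular} windows of detunings. In Section~\ref{bound} we show that, for an ideal gas, an error of order $1/N$ requires a regular window. We also derive the ultimate bound and prove that two-mode states stay strictly above it. Section~\ref{imb} shows that the mean population imbalance has worst-case shot-noise scaling for every input state. In Section~\ref{two} we reach an error of order $1/N$ on every regular window, with two modes and at any interaction strength. In Section~\ref{four} we attain the ultimate bound with a state that depends on neither the detuning nor the tunneling. Section~\ref{con} discusses the limitations.

\section{The model}\label{model}

In the two-mode approximation, $N$ bosons form a spin $N/2$. Its component $\hat J_z$ is half the population difference, and $\hat J_x$ transfers atoms between the wells. The Hamiltonian is
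\begin{equation}
\hat H=-E_J\hat J_x+\delta\hat J_z+\tfrac12E_C\hat J_z^2 .
\end{equation}
We set $L=(N+1)/2$ and, for an evolution time $t$, define $\varphi=E_Jt/\hbar>0$, $\theta=\delta t/\hbar$, and $\Lambda=LE_Ct/\hbar$. The evolution operator is $\hat U(\theta)=e^{-i\hat{\mathcal H}}$, where
\begin{equation}\label{evo}
\hat{\mathcal H}=-\varphi\hat J_x+\theta\hat J_z+\frac{\Lambda}{2L}\hat J_z^2 .
\end{equation}
The model of Ref.~\cite{gc} corresponds to $\Lambda=0$.

We assume that $\varphi$ and $\Lambda$ are known, and that $\theta$ lies in a known window $I$, a closed bounded interval of positive length. The limit $N\to\infty$ is taken at fixed $\varphi$, $\Lambda$, and $I$. All remainder estimates are uniform in $\theta\in I$.

By $\Delta\theta$ we mean the root-mean-square error, bias included, so that $\Delta\delta=\hbar\Delta\theta/t$. Suppose that an observable $\hat T$ is measured on the output state $\Psi_\theta$ and the outcome is used as the estimate. Then
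\begin{equation}\label{err}
\Delta\theta=\|(\hat T-\theta)\Psi_\theta\| .
\end{equation}
Mixed states and generalized measurements take the same form on an enlarged Hilbert space.

The mean-field motion of the Bloch vector $\bv r=(x,y,z)$ obeys
\begin{equation}
\dot{\bv r}=\nabla\mathcal E\times\bv r,\qquad \mathcal E=-\varphi x+\theta z+\tfrac12\Lambda z^2 .
\end{equation}
We denote its flow by $\Phi^s_\theta$ and write $\Phi_\theta=\Phi^1_\theta$. The flow preserves $|\bv r|$ and $\mathcal E$. Its response to the detuning is
\begin{subequations}\label{resp}
\begin{eqnarray}
&&\partial_\theta\Phi_\theta(\bv r)=D\Phi_\theta(\bv r)\,[\nabla q_\theta(\bv r)\times\bv r],\\
&&q_\theta(\bv r)=\int_0^1\!ds\;z(\Phi^s_\theta\bv r),
\end{eqnarray}
\end{subequations}
where $D\Phi_\theta$ is the Jacobian matrix. This follows from variation of constants, because the Hamiltonian flow $\Phi^s_\theta$ pulls the field $\nabla z\times\bv r$ back to $\nabla(z\circ\Phi_\theta^s)\times\bv r$.

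A special role is played by the trajectory which starts with all atoms in one well. Let $\bv w(\theta)=\Phi_\theta(\bv e_z)$ be its end point. We call $\theta$ a \emph{revival} if $\bv w(\theta)=\bv e_z$. A window is \emph{regular} if it contains at most one revival, and $\partial_\theta\bv w\neq0$ at that revival.

Away from the revivals, energy conservation gives
\begin{equation}\label{inv}
\theta=-\frac{\varphi\,w_x}{1-w_z}-\frac\Lambda2(1+w_z).
\end{equation}
Hence $\bv w(\theta)$ is one-to-one on a regular window. Next, we differentiate $q_\theta(\Phi_\theta^s\bv e_z)$ at $s=0$, where the velocity is $\varphi\,\bv e_y$. This gives
\begin{equation}\label{trans}
\varphi\,\partial_yq_\theta(\bv e_z)=w_z-1\leqslant0,
\end{equation}
with equality only at the revivals.

The revivals are isolated. Indeed, for $\theta\to\infty$ energy conservation gives $1-z=O(\theta^{-2})$ along the trajectory. The equation for $x+iy$ then yields $|w_x+iw_y|=(2\varphi/\theta)|\sin\frac{\theta+\Lambda}2|+O(\theta^{-2})$, so the analytic function $\bv w(\theta)$ is not constant.

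For $\Lambda=0$ the evolution is a rotation by the angle $\omega=\sqrt{\varphi^2+\theta^2}$. We then have $q_\theta=\bv h\cdot\bv r$ and $\partial_\theta\hat U=-i\hat U\,\bv h\cdot\hat{\bv J}$, with
\begin{subequations}\label{h}
\begin{eqnarray}
h_x&=&-\frac{\varphi\theta}{\omega^2}\Big(1-\frac{\sin\omega}{\omega}\Big),\\
h_y&=&-\frac{\varphi}{\omega^2}(1-\cos\omega),\\
h_z&=&\frac1{\omega^2}\Big(\theta^2+\varphi^2\frac{\sin\omega}{\omega}\Big).
\end{eqnarray}
\end{subequations}
Up to the choice of frame and normalization, this is the generator found in Ref.~\cite{gc}. Its length is
\begin{equation}
\kappa(\theta)=|\bv h|=\frac1\omega\sqrt{\theta^2+\frac{4\varphi^2}{\omega^2}\sin^2\frac\omega2},
\end{equation}
and the largest $F_Q$ is $N^2\kappa^2$. The revivals are the points with $\omega\in2\pi\mathbb Z$. A window is regular exactly when it contains at most one of them and $\kappa>0$ throughout. The last condition fails only if $\theta=0$ is a revival in $I$.

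\section{Ultimate precision -- single-shot bound}\label{bound}

We begin with a general inequality. Write $\theta-\theta'=(\theta-\hat T)+(\hat T-\theta')$ and take the matrix element between two output states. This gives
\begin{equation}\label{twopoint}
|\theta-\theta'|\,|\av{\Psi_\theta|\Psi_{\theta'}}|\leqslant\Delta\theta(\theta)+\Delta\theta(\theta').
\end{equation}
For any $\Lambda$ we have $\|\hat U(\theta)-\hat U(\theta')\|\leqslant N|\theta-\theta'|/2$. Taking $|\theta-\theta'|=1/N$, we see that the worst-case error of a single run is at least $1/(4N)$.

In the rest of this section $\Lambda=0$. A \emph{general strategy} consists of $N$ single-atom passes through the interferometer, each applying the $2\times2$ matrix $\hat U_1(\theta)$. Arbitrary ancillas and $\theta$-independent operations between the passes are allowed. This covers entangled inputs, internal states, division of the atoms among several runs, and feedback. A \emph{two-mode strategy} is a single run with a state of the spin $N/2$, possibly mixed or entangled with an ancilla.

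No general strategy has an error of order $1/N$ throughout a window which is not regular. If $I$ contains two revivals, then $\hat U_1=\pm1$ at both. The two outputs coincide up to a sign, and by Eq.~(\ref{twopoint}) the worst-case error does not tend to zero. If instead $\kappa(0)=0$, then $\hat U_1(\theta)=\hat U_1(0)+O(\theta^2)$. For a small constant $c$, the outputs at $0$ and $\pm c/\sqrt N$ overlap by at least $1/2$, so the worst-case error is at least $c/(4\sqrt N)$.

To discuss the prefactor, we weight the error with the local signal strength,
\begin{equation}
R_N=\max_{\theta\in I}\ \kappa(\theta)\,\Delta\theta(\theta).
\end{equation}
We will show that, on every window,
\begin{subequations}
\begin{eqnarray}
&&\liminf_{N\to\infty}NR_N\geqslant\pi\quad\text{(general strategies)},\label{pi}\\
&&\liminf_{N\to\infty}NR_N>\pi\quad\text{(two-mode strategies)}.\label{gap}
\end{eqnarray}
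\end{subequations}
The derivation of (\ref{pi}) adapts the Fourier argument of Ref.~\cite{pi}. We arrange it so that it also identifies the case of equality, which leads to (\ref{gap}).

Fix an interior point $\theta_0$ with $\kappa_0=\kappa(\theta_0)>0$. Let $\bv n=\bv h(\theta_0)/\kappa_0$, $\lambda=\kappa_0(\theta-\theta_0)$, and $d=N^{-3/4}$. For $|\lambda|\leqslant d$, we replace every pass with $\hat U_1(\theta_0)e^{-i\lambda\bv n\cdot\hat{\bv J}}$. This changes the output by $O(Nd^2)$ in norm and turns it into the unit vector
\begin{equation}
\Psi^0_\lambda=\sum_{\mu=-N/2}^{N/2}e^{-i\mu\lambda}Y_\mu,\qquad\|Y_\mu\|\leqslant1 .
\end{equation}
Let $\hat X$ be the operator $\kappa_0(\hat T-\theta_0)$ with its eigenvalues clipped to $[-d,d]$. Clipping cannot increase the error for $|\lambda|\leqslant d$. Since $\|\hat X-\lambda\|\leqslant2d$ and $Nd^3=o(1/N)$,
\begin{equation}\label{local}
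\|(\hat X-\lambda)\Psi^0_\lambda\|\leqslant[1+o(1)]R_N+o(1/N).
\end{equation}

Take a smooth real function $W$ supported in $(-1,1)$ with $\int W^2=1$. Put $W_d(\lambda)=d^{-1/2}W(\lambda/d)$ and
\begin{equation}\label{G}
G(k)=\int\!\frac{d\lambda}{\sqrt{2\pi}}\,e^{ik\lambda}W_d(\lambda)\Psi^0_\lambda=\sum_\mu\widetilde W_d(k-\mu)Y_\mu,
\end{equation}
where $\widetilde W_d$ is the Fourier transform of $W_d$. By Plancherel's theorem, the square of the left side of Eq.~(\ref{local}), averaged with the weight $W_d^2$, equals $\int dk\,\|(\hat X+i\partial_k)G\|^2$.

Because $\hat X$ is Hermitian,
\begin{equation}
\|G\|\,\partial_k\|G\|=\mathrm{Re}\av{G|(\partial_k-i\hat X)G},
\end{equation}
and therefore $|\partial_k\|G\||\leqslant\|(\hat X+i\partial_k)G\|$. The normalized function $\gamma_N(p)=\sqrt{N/2}\,\|G(Np/2)\|$ thus satisfies
\begin{equation}
2\|\gamma_N'\|\leqslant[1+o(1)]NR_N+o(1).
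\end{equation}
Moreover, $\widetilde W_d$ decays faster than any power on the scale $1/d=N^{3/4}\ll N$. By Eq.~(\ref{G}), the integral of $(1+p^2)\gamma_N^2$ over $|p|>1+\eta$ tends to zero for every $\eta>0$.

Suppose that $NR_N\to C<\infty$ along a subsequence. Then $\gamma_N$ is bounded in the Sobolev space $H^1$. A further subsequence converges, weakly in $H^1$ and locally uniformly, to a function $\gamma\geqslant0$. The tail estimate shows that $\gamma$ is normalized, that it vanishes outside $(-1,1)$, and that the second moments converge. Hence
\begin{equation}
C\geqslant2\|\gamma'\|\geqslant\pi,
\end{equation}
where the last step is the ground-state bound for an infinite square well. This proves (\ref{pi}). If $C=\pi$, then necessarily $\gamma=\cos(\pi p/2)$, and so
\begin{equation}\label{mom}
\int dp\,p^2\gamma_N^2\ \longrightarrow\ c_0=\frac13-\frac2{\pi^2}.
\end{equation}

Now assume that a sequence of two-mode strategies has $NR_N\to\pi$. Passing to a subsequence, we may assume that
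\begin{equation}
M_{ij}=\lim\frac{2}{N^2}\av{\hat J_i\hat J_j+\hat J_j\hat J_i}
\end{equation}
exists, the averages being taken in the input state. The total spin is $N/2$, so $\mathrm{tr}\,M=1$.

For such strategies the vectors $Y_\mu$ are orthogonal, and $\|Y_\mu\|^2$ is the distribution of $\bv n\cdot\hat{\bv J}$. Therefore $\int dk\,k^2\|G\|^2=\av{(\bv n\cdot\hat{\bv J})^2}+O(d^{-2})$, and Eq.~(\ref{mom}) gives $\bv n^TM\bv n=c_0$. The point $\theta_0$ was arbitrary. The matrix $Q=M-c_0\openone$ thus obeys $\bv h^TQ\bv h=0$ on $I$ and, by analyticity, for all real $\theta$.

At the revivals, Eq.~(\ref{h}) gives $\bv h\propto(-\varphi,0,\theta)$. These are infinitely many different directions in the $xz$ plane, so the quadratic form $Q$ vanishes on that plane. Consequently $\bv h^TQ\bv h=h_y\,(\bv l\cdot\bv h)$ for some constant vector $\bv l$. Since $h_y$ is analytic and not identically zero, $\bv l\cdot\bv h\equiv0$. The revivals now give $l_x=l_z=0$, and then $l_y=0$.

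We conclude that $Q=0$. But then $\mathrm{tr}\,M=3c_0=1-6/\pi^2$, which contradicts $\mathrm{tr}\,M=1$. This proves (\ref{gap}). Thus tunneling makes the constant $\pi$ unreachable with two modes, although two modes suffice for it in the MZI.

\section{Estimation from the population imbalance}\label{imb}

We next examine the protocol of Ref.~\cite{gc} on a whole window, again for $\Lambda=0$. There $\hat U^\dagger\hat J_z\hat U=\bv u\cdot\hat{\bv J}$, with
\begin{equation}
\bv u=\Big(\frac{\varphi\theta(\cos\omega-1)}{\omega^2},\,-\frac{\varphi\sin\omega}{\omega},\,\frac{\theta^2+\varphi^2\cos\omega}{\omega^2}\Big).
\end{equation}
Error propagation for $m$ repetitions gives
\begin{equation}\label{ep}
(\Delta\theta_{\rm imb})^2=\frac{\mathrm{Var}(\bv u\cdot\hat{\bv J})}{m\,|\partial_\theta\bv u\cdot\av{\hat{\bv J}}|^2}.
\end{equation}

The components of $\bv u$ are analytic in $\theta$. For $\theta\to\infty$ only $u_z$ has a nonzero limit, while $u_x$ is odd and $u_y$ is even. They are therefore linearly independent on every interval, and $I$ contains three points $\theta_i$ at which the vectors $\bv u(\theta_i)$ form a basis. For some $c>0$ and every input state,
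\begin{equation}
\sum_{i=1}^3\mathrm{Var}\big(\bv u(\theta_i)\cdot\hat{\bv J}\big)\geqslant c\,\big(\av{\hat{\bv J}^2}-|\av{\hat{\bv J}}|^2\big)\geqslant\frac{cN}2 .
\end{equation}
The denominator of Eq.~(\ref{ep}) is $O(mN^2)$. Hence
\begin{equation}\label{snl}
\max_{\theta\in I}\Delta\theta_{\rm imb}\geqslant\frac{c'}{\sqrt{mN}},
\end{equation}
where $c'>0$ depends only on $\varphi$ and $I$. With this readout, squeezing can improve the scaling at a chosen working point, but no input state improves it throughout a window.

\section{Estimation from a nonlinear spin observable}\label{two}

We now allow any $\Lambda$ and construct a two-mode strategy with an error of order $1/N$. The idea is geometric. A strongly squeezed state occupies a thin arc on the Bloch sphere. If the images of this arc for different $\theta$ never meet, they are level lines of a smooth function, and we measure that function.

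Let $\bv a,\bv b,\bv c$ be a right-handed orthonormal triple, and let $\bv r(\alpha)=\bv b\cos\alpha+\bv c\sin\alpha$. The angle $\alpha$ runs over a closed interval $\mathcal A\subset(-\pi,\pi)$. We call this arc \emph{admissible} if, on $I\times\mathcal A$, the map $(\theta,\alpha)\mapsto\Phi_\theta(\bv r(\alpha))$ is one-to-one and $\partial_\alpha q_\theta(\bv r(\alpha))\neq0$.

The vector $\nabla q_\theta\times\bv r$ lies in the plane spanned by $\bv a$ and $\partial_\alpha\bv r$, and
\begin{equation}\label{acomp}
\bv a\cdot(\nabla q_\theta\times\bv r)=-\partial_\alpha q_\theta .
\end{equation}
By Eq.~(\ref{resp}), the second condition therefore makes the map a local diffeomorphism into the sphere. A local diffeomorphism which is one-to-one on a compact set is one-to-one on a neighborhood of that set. For an admissible arc there is thus a real smooth function $\tau$ on $\mathbb R^3$, with compact support, such that
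\begin{equation}\label{tau}
\tau\big(\Phi_\theta(\bv r(\alpha))\big)=\theta\qquad\text{on }I\times\mathcal A .
\end{equation}

Every regular window has an admissible arc. To see this, take $\bv b=\bv e_z$ and $\bv c\propto\bv e_y+\varepsilon\bv e_x$. If $I$ contains no revival, we set $\varepsilon=0$, and Eq.~(\ref{trans}) gives $\bv c\cdot\nabla q_\theta(\bv e_z)<0$ on $I$.

If there is a revival, then $\partial_yq_\theta(\bv e_z)=0$ at that point. Regularity and Eq.~(\ref{resp}) force $\partial_xq_\theta(\bv e_z)\neq0$ there, and we choose the sign of $\varepsilon$ so that $\varepsilon\,\partial_xq_\theta<0$. By Eq.~(\ref{trans}), $\bv c\cdot\nabla q_\theta(\bv e_z)$ is then negative near the revival. For small $|\varepsilon|$ it is negative on the rest of $I$ as well.

In both cases the map is a local diffeomorphism along $I\times\{0\}$, and by Eq.~(\ref{inv}) it is one-to-one on that set. Hence $\mathcal A=[-\alpha_0,\alpha_0]$ is admissible for some $\alpha_0>0$ independent of $N$.

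To define the input state, choose a smooth real function $\psi(\alpha)$ supported inside $\mathcal A$, with $\int\psi^2=1$. In the standard eigenbasis $\ket\mu$ of $\hat J_a=\bv a\cdot\hat{\bv J}$, we take
\begin{equation}\label{in}
\ket{\psi_N}\propto\sum_{\mu=-N/2}^{N/2}C_\mu\ket\mu,\quad C_\mu=\int\!\frac{d\alpha}{\sqrt{2\pi}}\,\psi(\alpha)e^{-i\mu\alpha}.
\end{equation}
This is a squeezed state in which the variance of $\hat J_a$ stays of order one.

For the readout we use the Weyl calculus of noncommuting operators \cite{taylor,anderson}. Let $\hat{\bv K}=\hat{\bv J}/L$. For $F(\bv r)=\int d^3k\,\widetilde F(\bv k)e^{i\bv k\cdot\bv r}$, define
\begin{equation}
\Op(F)=\int d^3k\,\widetilde F(\bv k)\,e^{i\bv k\cdot\hat{\bv K}}.
\end{equation}
The measured observable is $\hat T=\Op(\tau)$, which is Hermitian and does not depend on $\theta$. Its error follows from two semiclassical estimates of a familiar type \cite{zworski}. We derive both to the accuracy needed.

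The first estimate concerns the evolution. The calculus is exactly covariant under rotations, so $i[\bv n\cdot\hat{\bv J},\Op(F)]=\Op\big((\bv n\times\bv r)\cdot\nabla F\big)$ for any vector $\bv n$. For the interaction term this gives
\begin{equation}\label{anti}
i\Big[\frac{\hat J_z^2}{2L},\Op(F)\Big]=\tfrac12\{\hat K_z,\Op(F_1)\},
\end{equation}
with $F_1=(\bv e_z\times\bv r)\cdot\nabla F$. On the other hand, differentiating the exponential with respect to $k_z$ shows that
\begin{equation}
\Op(zF_1)=\!\int\! d^3k\,\widetilde F_1\!\int_0^1\!\!ds\,e^{is\bv k\cdot\hat{\bv K}}\hat K_z\,e^{i(1-s)\bv k\cdot\hat{\bv K}}.
\end{equation}
The right side of Eq.~(\ref{anti}) is the trapezoidal approximation to this integral over $s$. The error of the approximation is controlled by $\|[\bv k\cdot\hat{\bv K},[\bv k\cdot\hat{\bv K},\hat K_z]]\|\leqslant|\bv k|^2/L^2$. Therefore
\begin{equation}
i[\hat{\mathcal H},\Op(F)]=\Op\big((\nabla\mathcal E\times\bv r)\cdot\nabla F\big)+O(L^{-2}).
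\end{equation}
The functions $\tau\circ\Phi_\theta^s$ have a common compact support and uniformly bounded derivatives. Thus the $s$ derivative of $e^{i(1-s)\hat{\mathcal H}}\Op(\tau\circ\Phi^s_\theta)e^{-i(1-s)\hat{\mathcal H}}$ is $O(L^{-2})$, and in operator norm
\begin{equation}\label{egorov}
\hat U^\dagger\Op(\tau)\hat U=\Op(\tau\circ\Phi_\theta)+O(L^{-2}).
\end{equation}

The second estimate concerns the action of $\Op(F)$ on the state (\ref{in}). We let $\mu$ run over all of $\mathbb Z+N/2$, keep $\hat K_a=\mu/L$, and set $\hat K_b=\hat K_c=0$ on the added states. We identify $\ket\mu$ with $e^{i\mu\alpha}/\sqrt{2\pi}$. Then $\hat K_a=-i\partial_\alpha/L$, and $\ket{\psi_N}$ differs from $\psi$ by less than any power of $1/N$.

The matrix elements of $\hat K_b+i\hat K_c$ are $\sqrt{1-(\mu+\frac12)^2/L^2}$ where the radicand is positive, and zero elsewhere. They differ from $1$ by at most $(\mu+\frac12)^2/L^2$. Introduce $\hat{\bv K}^0=\bv a\hat K_a+\bv r(\alpha)$. For any smooth periodic or antiperiodic $f$, as the parity of $N$ requires,
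\begin{equation}\label{diff}
\|\bv k\cdot(\hat{\bv K}-\hat{\bv K}^0)f\|\leqslant\mathrm{const}\times\frac{|\bv k|}{L^2}\big(\|f\|+\|f''\|\big).
\end{equation}

The exponential of $\hat{\bv K}^0$ is explicit:
\begin{equation}\label{weyl}
e^{i\bv k\cdot\hat{\bv K}^0}\psi=e^{i\int_0^1ds\,\bv k\cdot\bv r(\alpha+sk_a/L)}\,\psi(\alpha+k_a/L).
\end{equation}
The second derivative of this function is $O((1+|\bv k|)^2)$. By Duhamel's formula and Eq.~(\ref{diff}), it differs from $e^{i\bv k\cdot\hat{\bv K}}\psi$ by $O((1+|\bv k|)^3L^{-2})$. Expanding Eq.~(\ref{weyl}) in $k_a/L$, we obtain
\begin{equation}
e^{i\bv k\cdot\hat{\bv K}}\psi=e^{i\bv k\cdot\bv r}\Big[\psi+\frac{k_a}{L}\Big(\psi'+\frac i2\,\bv k\cdot\bv r'\,\psi\Big)\Big]
\end{equation}
up to a remainder $O((1+|\bv k|)^4L^{-2})$. Integration against the rapidly decaying $\widetilde F$ gives
\begin{equation}\label{act}
\Op(F)\psi=F(\bv r(\alpha))\psi-\frac iL\Big(v\psi'+\frac12v'\psi\Big)+O(L^{-2}),
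\end{equation}
where $v(\alpha)=\bv a\cdot\nabla F(\bv r(\alpha))$.

We apply this to $F=\tau\circ\Phi_\theta$. By Eq.~(\ref{tau}), the first term in Eq.~(\ref{act}) is exactly $\theta\psi$. Differentiating Eq.~(\ref{tau}) with respect to $\alpha$ and $\theta$ gives $\nabla F\cdot\bv r'=0$ and $\nabla F\cdot(\nabla q_\theta\times\bv r)=1$. Together with Eq.~(\ref{acomp}), this yields $v=-1/\partial_\alpha q_\theta$.

Combining Eqs.~(\ref{err}), (\ref{egorov}), and (\ref{act}), we arrive at
\begin{subequations}\label{main}
\begin{eqnarray}
&&\Delta\theta=\frac{C(\theta)}{N+1}+O(N^{-2}),\\
&&C(\theta)=2\left[\int d\alpha\,\Big(v\psi'+\frac12v'\psi\Big)^2\right]^{1/2}.
\end{eqnarray}
\end{subequations}
The function $C(\theta)$ is finite and continuous on $I$. A single run therefore has an error of order $1/N$ on every regular window, whatever the value of $\Lambda$. By Section~\ref{bound} this order is optimal, and for $\Lambda=0$ regularity is also necessary.

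For $\Lambda=0$, the prefactor approaches the bound (\ref{pi}) on short windows. To show this, use $q=q_\theta(\bv r(\alpha))$ as the variable and write $\psi=f(q)|\partial_\alpha q|^{1/2}$. Then $\int f^2dq=1$ and $C=2(\int f'^2dq)^{1/2}$.

Given $\theta_0$ with $\kappa_0>0$, choose $\bv c=\bv h(\theta_0)/\kappa_0$, so that $q=\kappa_0\sin\alpha$ at $\theta_0$. Let $f$ be a smooth approximation to $\kappa_0^{-1/2}\cos(\pi q/2\kappa_0)$, supported inside $(-\kappa_0,\kappa_0)$. For any $\eta>0$ we can arrange that $\kappa_0C(\theta_0)<\pi+\eta$. The arc is admissible near $\theta_0$. By continuity, $\limsup NR_N<\pi+\eta$ on every sufficiently short window around $\theta_0$.

\section{Estimation with two internal states}\label{four}

The obstruction behind (\ref{gap}) was the fixed length of the collective spin. It disappears if the atoms carry a two-valued label which the Hamiltonian ignores. The label may be a hyperfine state, or the index of one of two identical double wells. We set $\Lambda=0$ and show that the bound (\ref{pi}) is then attained on every regular window.

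The space of $N$ bosons in these four modes decomposes as $\bigoplus_JV_J\otimes V_J$. Here $V_J$ is the spin-$J$ space and $J=N/2,N/2-1,\ldots\geqslant0$. The interferometer rotates the first factor only. Let $\ket{\Omega_J}$ be a normalized maximally entangled state in $V_J\otimes V_J$. Superpositions of such states, and their description by wave functions on SU(2), come from covariant rotation estimation \cite{chiribella,bagan,hayashi2}. We use different amplitudes and a different measurement.

Our input state is
\begin{equation}\label{univ}
\ket\Psi\propto\sqrt{\frac{4\pi}L}\sum_Jp_JA(p_J)\ket{\Omega_J},\qquad p_J=\frac{J+\frac12}{L},
\end{equation}
with
\begin{equation}
A(p)=\mathcal N\zeta(p)\sqrt{\frac{\sin\pi p}{4p}} .
\end{equation}
The smooth cutoff $\zeta$ equals $1$ for $p\leqslant1-2\sigma$, is positive for $p<1-\sigma$, and vanishes beyond. It obeys $|\zeta'|\leqslant\mathrm{const}/\sigma$, where $\sigma>0$ is small and independent of $N$.

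We regard $A$ as a smooth radial function of $\bv p\in\mathbb R^3$ and fix $\mathcal N$ by $\int d^3p\,A^2=1$. The right side of Eq.~(\ref{univ}) is then normalized up to terms smaller than any power of $1/N$. The state contains no reference to $\theta$, $\varphi$, or $I$.

The reason for this profile is its marginal along any axis,
\begin{eqnarray}
\gamma^2(p_1)&=&\int dp_2dp_3\,A^2\nonumber\\
&=&\frac{\pi\mathcal N^2}2\int_{|p_1|}^1\!dp\,\zeta^2(p)\sin\pi p .
\end{eqnarray}
For $\sigma\to0$ we have $\mathcal N\to1$ and $\gamma\to\cos(\pi p_1/2)$. The state therefore imitates the sine state for all directions of the generator at once.

We also need the convergence of the derivative. The second derivative of $\gamma^2$ is bounded uniformly in $\sigma$, because $\sin\pi p=O(\sigma)$ wherever $\zeta'\neq0$. Any nonnegative smooth function $P$ on the line satisfies $P'^2\leqslant2P\sup|P''|$. Taking $P=\gamma^2$ shows that $\gamma'$ is uniformly bounded. Dominated convergence then gives
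\begin{equation}\label{quarter}
\lim_{\sigma\to0}\int dp_1\,\gamma'^2=\frac{\pi^2}4 .
\end{equation}

Next we pass to wave functions on the group. We give SU(2) the metric in which the distance from the identity is the rotation angle $\rho\in[0,2\pi]$. Its volume is then $16\pi^2$. By the Peter-Weyl theorem, the $N$-atom space embeds isometrically into the functions on SU(2) with parity $(-1)^N$ under $g\to-g$. The state $\ket{\Omega_J}$ becomes $\sin[(J+\frac12)\rho]/[4\pi\sin(\rho/2)]$, and the interferometer acts as the translation by $\hat U_1(\theta)$.

The numbers $\pm(J+\frac12)$ lie on the lattice $\mathbb Z+L$. Poisson summation of Eq.~(\ref{univ}) gives, for $\rho\leqslant\pi$,
\begin{equation}\label{bump}
\Psi(g)=\frac{L^{3/2}}{\sqrt2}\,\frac{\rho/2}{\sin(\rho/2)}\,\check A(L\rho).
\end{equation}
Here $\check A$ is the unitary three-dimensional Fourier transform of $A$, which is radial and decays faster than any power. The omitted terms of the Poisson sum have frequencies of at least $\pi L$ and are odd in $\rho$. They remain smaller than any power of $1/N$ after division by $\sin(\rho/2)$. The output state thus consists of two equivalent peaks of width $1/L$, centered at $\pm\hat U_1(\theta)$.

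The curve $\hat U_1(\theta)$ has speed $\kappa>0$ on a regular window. By Eq.~(\ref{inv}), it crosses neither itself nor its negative. We extend it slightly at both ends and surround it with a thin tube, disjoint from the negative of the tube. In the tube we use Fermi coordinates $\boldsymbol\xi=(\xi_1,\xi_2,\xi_3)$. The coordinate $\xi_1$ is the arc length, the other two are normal coordinates, and the metric is Euclidean on the curve. The point $\hat U_1(\theta)$ has coordinates $\boldsymbol\xi_\theta=(\xi_\theta,0,0)$.

We now define an isometry $\hat V$ with two components. The first restricts a wave function to the tube, multiplies it by $\sqrt2$ and by the square root of the volume element, and regards it as a function on $\mathbb R^3$. The second is the restriction to the complement of the two tubes.

Near $\boldsymbol\xi_\theta$, the distance to this point is $|\boldsymbol\xi-\boldsymbol\xi_\theta|+O(|\boldsymbol\xi-\boldsymbol\xi_\theta|^2)$, and the volume element is $1+O(|\boldsymbol\xi-\boldsymbol\xi_\theta|)$. Equation~(\ref{bump}) and the rapid decay of $\check A$ and its derivative imply that the first component of $\hat V\Psi_\theta$ is $\Psi^E_\theta+e_\theta$, where
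\begin{subequations}\label{flat}
\begin{eqnarray}
&&\Psi^E_\theta=L^{3/2}\check A(L|\boldsymbol\xi-\boldsymbol\xi_\theta|),\\
&&\|e_\theta\|+L\|(\xi_1-\xi_\theta)e_\theta\|=O(L^{-1}).
\end{eqnarray}
\end{subequations}
The second component is smaller than any power of $1/N$.

It remains to locate the flat wave packet $\Psi^E_\theta$ along the $\xi_1$ axis. With the momentum measured in units of $L$, the packet is $A(\bv p)e^{-iLp_1\xi_\theta}$, and $\xi_1=(i/L)\partial_{p_1}$. A plain measurement of $\xi_1$ is not optimal, because the transverse shape of $A$ changes with $p_1$. We cancel this change with Kato's generator of adiabatic transport \cite{kato}.

For $|p_1|<1-\sigma$, write $A=\gamma(p_1)\ket{f}$, where $\ket f$ is a real normalized function of $(p_2,p_3)$ which depends smoothly on $p_1$. Choose $p_0<1-\sigma$ and define, at each $p_1$,
\begin{equation}
\hat B=-i\big(\ket{f'}\!\bra f-\ket f\!\bra{f'}\big)\quad\text{for }|p_1|\leqslant p_0,
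\end{equation}
and $\hat B=0$ otherwise. The prime denotes $\partial_{p_1}$. The operator $\hat B$ is Hermitian, its norm is finite and independent of $N$, and it does not involve $\theta$.

Since $\av{f|f'}=0$, we have $(i\partial_{p_1}+\hat B)A=i\gamma'\ket f$ for $|p_1|\leqslant p_0$. Hence $\|[L(\xi_1-\xi_\theta)+\hat B]\Psi^E_\theta\|^2=S$, with
\begin{equation}\label{S}
S=\int_{|p_1|\leqslant p_0}\!\!dp_1\,\gamma'^2+\int_{|p_1|>p_0}\!\!d^3p\,(\partial_{p_1}A)^2 .
\end{equation}
The last term vanishes as $p_0\to1-\sigma$. By Eq.~(\ref{quarter}), for any $\eta>0$ we can choose $\sigma$ and $p_0$ so that $2\sqrt S<\pi+\eta$.

Finally we convert the arc length into the parameter. Let $\Theta(\xi_1)$ be a smooth nondecreasing function, constant outside a bounded interval, with $\Theta(\xi_\theta)=\theta$ on the window. Put $\beta=\sqrt{\Theta'}$, so that $\beta^2(\xi_\theta)=1/\kappa$. We measure $\hat T=\hat V^\dagger\hat T_E\hat V$, where
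\begin{equation}
\hat T_E=\Theta(\xi_1)+\frac1L\,\beta(\xi_1)\hat B\,\beta(\xi_1)
\end{equation}
on the first component, and $\hat T_E=0$ on the second. Because $\hat V$ is an isometry, $\Delta\theta\leqslant\|(\hat T_E-\theta)\hat V\Psi_\theta\|$.

By Eq.~(\ref{flat}), $e_\theta$ and the second component contribute $O(L^{-2})$ to this norm. Replacing $\Theta(\xi_1)-\theta$ with $(\xi_1-\xi_\theta)/\kappa$ in the remaining term also costs $O(L^{-2})$. Both $\Psi^E_\theta$ and $\hat B\Psi^E_\theta$ are fixed square-integrable functions, contracted by the factor $L$ and centered at $\boldsymbol\xi_\theta$. By dominated convergence, each factor $\beta(\xi_1)$ may therefore be replaced with $\kappa^{-1/2}$ at the cost of $o(1/L)$. We obtain $L\kappa\,\Delta\theta\leqslant\sqrt S+o(1)$ uniformly on $I$, that is,
\begin{equation}\label{att}
\limsup_{N\to\infty}NR_N<\pi+\eta .
\end{equation}

Since $\eta$ is arbitrary, Eqs.~(\ref{pi}) and (\ref{att}) show that the smallest possible $R_N$ satisfies $NR_N\to\pi$ on every regular window. In physical units, the optimal precision is
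\begin{equation}\label{final}
\Delta\delta\simeq\frac{\pi\hbar}{N\,t\,\kappa}.
\end{equation}
It is reached in a single run, for all detunings in the window at once. The constant improves on the value $2\pi/\sqrt3$ of the covariant scheme, and no adaptive strategy can lower it.

As an example, take half of the Josephson period, $\varphi=\pi$, which is the working point singled out in Ref.~\cite{gc}. The first revivals are at $|\theta|=\sqrt3\pi$ and $\sqrt{15}\pi$, so every window inside $(-\sqrt3\pi,\sqrt{15}\pi)$ is regular. Equation~(\ref{final}) holds throughout such a window and gives $\Delta\theta\simeq\pi^2/(2N)$ at $\theta=0$.

\section{Conclusions}\label{con}

We have shown that the double-well interferometer with tunneling does not need a preliminary estimate of the detuning in order to reach the Heisenberg scaling. The mean population imbalance is limited to shot-noise scaling on every window, Eq.~(\ref{snl}). A fixed squeezed state and a fixed nonlinear observable give instead an error of order $1/N$ in one run, Eq.~(\ref{main}), on every regular window and at any mean-field interaction strength. For the ideal gas, regularity is necessary and the optimal precision is given by Eq.~(\ref{final}). Atoms with two internal states attain it without feedback, while two-mode strategies approach it only as the window shrinks.

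The results are asymptotic in $N$ and assume known $E_J$ and $E_C$, no losses, and no decoherence. Control applied during the evolution \cite{yf} defines a different interferometer and can change the factor $\kappa$. Our observables are mathematically specified, but we have not given pulse sequences which implement them or prepare the input states. We have also not determined the best two-mode constant on a finite window, or the optimal constant in the presence of interactions.

\end{document}
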